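\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MDL}{\operatorname{MDL}}
\newcommand{\RSS}{\operatorname{RSS}}

\title{On the consistency of MDL image segmentation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum description length (MDL) principle gives a popular way of choosing the number and the shapes of the regions in a noisy image. Its consistency was asserted by Aue and Lee (2011), whose argument for an unknown number of regions needs Gaussian noise and sharp extreme value estimates. This paper gives a short proof of consistency from one bound on sums of the noise and one merging step. The noise needs only a finite variance, and the number of regions is recovered almost surely. The original statements cannot be proved as printed: we show that they fail when the candidate segmentations are otherwise unrestricted. Our theorems correct them by requiring connected candidate regions with boundaries of bounded length and without arbitrarily thin filaments.
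\end{abstract}

\section{Introduction}

A grayscale image is often modeled as a piecewise constant function observed with noise. Segmenting it is then a model selection problem, in which the number of regions and their boundaries must be chosen from the data. Solutions based on the minimum description length (MDL) principle include Leclerc (1989), Zhu and Yuille (1996) and Lee (2000). Aue and Lee (2011) studied the criterion of Lee (2000) as the number of pixels grows. Their Theorem 3.1 asserts strong consistency when the number of regions is known. Their main result, Theorem 3.2, asserts weak consistency when this number is unknown and the noise is Gaussian. The argument has nine lemmas. It follows the change-point analysis of Yao (1988) and relies on the limit theorem of Darling and Erd\H{o}s (1956).

Later work has dealt with related estimators. Demaret, Friedrich, Liebscher and Winkler (2013) prove $L^2$ consistency over restricted families of partitions. Fan and Guan (2018) and Yu, Madrid Padilla and Rinaldo (2022) analyze boundary penalties on graphs. These papers assume sub-Gaussian noise. Xu et al.\ (2021) treat MDL for a growing number of Poisson images. We know of no other proof of the theorems of Aue and Lee.

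The goal of this paper is a simpler proof. Aue and Lee rule out a superfluous region through the penalty $\ln n$ that it incurs in an image of $n$ pixels, and this forces them to control the noise up to sharp constants. But a superfluous region also has a superfluous boundary, which costs a multiple of $\sqrt n$. Against so large a cost, a second moment bound is enough. The only probabilistic tools we use are Chebyshev's inequality, the Borel--Cantelli lemma and the strong law of large numbers.

The ingredients have precedents. Comparing a minimizer with the result of merging its regions is a standard device for the functional of Mumford and Shah (1989); see Koepfler, L\'opez and Morel (1994). Approximating sets by squares to obtain a uniform strong law is the method of Bass and Pyke (1984). Doing so on all dyadic scales is a familiar form of chaining; compare Alexander and Pyke (1986) and Leighton and Shor (1989). No result from these papers is used below.

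What we prove is a corrected form of the two theorems, because the printed form is false (Proposition \ref{prop}). Our version is stronger in its treatment of the noise and in the mode of convergence of the number of regions. It is narrower in the segmentations it admits. Section \ref{sec:main} lists the changes.

Section \ref{sec:back} sets up the model and the criterion, Section \ref{sec:main} states the results, and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

\section{Background}\label{sec:back}

Let $\Omega=[0,1]^2$. Interiors, boundaries and open balls $B_\rho(z)$ are taken relative to $\Omega$, and $\lambda^2$ is Lebesgue measure. A \emph{segmentation} $\bR=(R_1,\dots,R_m)$ is a partition of $\Omega$ into Borel sets, called regions, and $\partial\bR=\bigcup_\nu\partial R_\nu$. The true image $f$ equals $\mu^0_\nu$ on the $\nu$th region of $\bR^0=(R^0_1,\dots,R^0_{m^0})$.

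Cut $\Omega$ into $n=N^2$ square pixels. Their centers $x_1,\dots,x_n$, listed in any deterministic order, are the grid points. We observe
\[
y_i=f_i+\eps_i,\qquad f_i=f(x_i),\qquad i=1,\dots,n,
\]
where $\eps_1,\eps_2,\dots$ are independent and identically distributed with mean zero and variance $\sigma^2\in(0,\infty)$.

Given $\bR$, let $a_\nu$ be the number of grid points in $R_\nu$, and let $b_\nu$ be the number of pixel edges on the outline of the corresponding pixels.\footnote{Aue and Lee describe $b_\nu$ in this way, but also display a formula that counts the grid points lying on $\partial R_\nu$. That count vanishes when the boundary runs between grid points, so we use pixel edges.} Let $\hat\mu_\nu$ be the average of the $y_i$ over $R_\nu$, put $\hat f_i=\hat\mu_\nu$ for $x_i\in R_\nu$, and let $\RSS(\bR)=\sum_i(y_i-\hat f_i)^2$. The criterion of Lee (2000) is
\begin{equation}\label{mdl}
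\MDL(\bR)=m\ln n+\frac{\ln 3}{2}\sum_{\nu=1}^m b_\nu+\frac12\sum_{\nu=1}^m\ln a_\nu+\frac n2\ln\frac{\RSS(\bR)}{n}.
\end{equation}
The first three terms form the \emph{penalty}. The criteria BIC and AIC replace it by $m\ln n$ and $2m$, respectively.

Call two horizontally or vertically neighboring grid points a \emph{cut pair} if they lie in different regions. Up to an additive term that does not depend on $\bR$, the second term of \eqref{mdl} is $\ln 3$ times the number of cut pairs.

\section{Main results}\label{sec:main}

The estimate is chosen from a family $\cC$ of segmentations into at most $M$ connected regions. We assume the following, for a fixed constant $K\ge1$ and a fixed positive function $r$.

\begin{itemize}
\item[(C1)] \emph{Bounded length.} For all $\bR\in\cC$ and $k\ge1$, the set $\partial\bR$ meets at most $Kk$ of the $k^2$ closed squares in the regular $k\times k$ subdivision of $\Omega$.
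\item[(C2)] \emph{Local ball condition.} If $R$ is a region of a member of $\cC$, $z\in R$ and $\rho>0$, then $R\cap B_\rho(z)$ contains a ball of radius $r(\rho)$.
\item[(C3)] \emph{Merging.} If some regions of a member of $\cC$ have a connected union, then replacing them by this union gives a member of $\cC$.
\end{itemize}

The family of \emph{all} segmentations into at most $M$ connected regions that obey (C1) and (C2) automatically satisfies (C3). Condition (C1) holds if $\partial\bR$ consists of boundedly many curves of bounded total length. By compactness, any one segmentation whose regions lie in the closures of their interiors satisfies (C2) for some $r$. Corners, cusps and roughness at the pixel scale are thus allowed. What (C2) excludes is a family with thinner and thinner filaments of a fixed length.

Of the true image we assume that $\bR^0\in\cC$, that each $R^0_\nu$ has a connected interior, and that two true regions whose closures meet have different gray values.

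Aue and Lee state no connectedness assumption and impose neither (C1) nor (C2). Their \emph{ball condition} asks only that each region contain one ball of a fixed radius. They do, however, use regularity of this kind without stating it. The proof of their Lemma A.4 treats the penalty as $o(n)$ and extracts a convergent sequence of segmentations. The proof of their Lemma A.6 takes the intersections of candidate regions with true regions to contain on the order of $n$ grid points.

\subsection{Consistency of MDL segmentation}

For a segmentation $\bR$ with $m^0$ regions, put
\[
d(\bR,\bR^0)=\min\ \lambda^2\Bigl(\,\bigcup_{\nu=1}^{m^0}R_\nu\,\Delta\,R^0_\nu\Bigr),
\]
the minimum being over the labelings of the regions of $\bR$. The criterion takes finitely many values on $\cC$, so minimizers exist. The theorems hold for every choice of them.

\begin{theorem}\label{th1}
Let $\hat\bR$ minimize \eqref{mdl} over the members of $\cC$ with $m^0$ regions. Then $d(\hat\bR,\bR^0)\to0$ with probability one as $n\to\infty$.
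\end{theorem}

\begin{theorem}\label{th2}
Let $\hat\bR$ minimize \eqref{mdl} over $\cC$, and let $\hat m$ be its number of regions. Then, with probability one,
\[
\hat m=m^0\quad\text{for all large } n,\qquad\text{and}\qquad d(\hat\bR,\bR^0)\to0 .
\]
\end{theorem}

Neither theorem assumes normality. By (C1), the fraction of misclassified pixels differs from $d(\hat\bR,\bR^0)$ by $O(1/N)$, so it too tends to zero.

Aue and Lee formally define convergence through the event that the symmetric difference has measure exactly zero, and then paraphrase this as a zero limit. We use the limit. Exact equality cannot be asked of every minimizer, because a boundary can in general be moved between grid points without changing \eqref{mdl}. If $\bR^0$ is isolated in $\cC$ with respect to $d$, as it is when $\cC$ is finite, then our theorems do give exact equality for all large $n$.

\subsection{BIC and AIC segmentation}

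The proof of Theorem \ref{th1} uses nothing about the penalty except that it is $O(N)$. The theorem therefore holds for BIC and AIC as well. The proof of Theorem \ref{th2} uses the perimeter term, and we make no claim about BIC when $m^0$ is unknown.

\subsection{Unrestricted segmentation is inconsistent}

The next result shows that the ball condition does not suffice. Since the criterion sees a region only through its grid points, the error in an unrestricted family has to be measured on pixels.

\begin{proposition}\label{prop}
Let $f=0$ on $[0,\frac12)\times[0,1]$ and $f=1$ elsewhere, and let the noise be Gaussian. Minimize \eqref{mdl} over all segmentations whose regions each contain a ball of a given radius $r_0\le 1/10$, either with $m=2$ or with $m\le M$. With probability one, there is no sequence of sample sizes along which a minimizer has two regions and misclassifies $o(n)$ pixels. The same holds for BIC and AIC.
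\end{proposition}

Convergence in probability implies almost sure convergence along a subsequence. Hence both theorems of Aue and Lee, and their BIC counterparts, fail for this family.

\section{Concluding remarks}\label{sec:concl}

Over a regular family of candidates, the perimeter term alone keeps MDL from overestimating the number of regions. Its weight is immaterial: the proof works for any penalty equal to a positive constant times the number of cut pairs, plus $O(\ln n)$. Proposition \ref{prop} shows that some restriction on the candidates is needed, but we do not claim that ours is the weakest. Remark \ref{rem} relaxes it considerably for known $m^0$. We have not settled whether Theorem \ref{th2} holds for Gaussian noise if the regions are merely edge-connected sets of pixels satisfying the ball condition.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Proofs}

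Write $S(A)=\sum_{x_i\in A}\eps_i$ and $\|\eps\|^2=\sum_{i\le n}\eps_i^2$. Positive constants $c$ and $C$ may change from line to line and do not depend on $n$. Two consequences of the assumptions are used repeatedly.

First, by (C2), for each $\rho>0$ and all large $n$,
\begin{equation}\label{mass}
\text{a region containing $z$ has at least $cn$ grid points in $B_\rho(z)$,}
\end{equation}
where $c=c(\rho)$ does not depend on $z$ or on the member of $\cC$. In particular, $a_\nu\ge cn$ for every region.

Second, one of the two closed pixels of any cut pair meets $\partial\bR$. By (C1) there are at most $4KN$ cut pairs, so the penalty is $O(N)$ uniformly over $\cC$.

\subsection{Proof of Theorem \ref{th1}}

The first lemma contains all the probability in the proofs of the two theorems.

\begin{lemma}\label{noise}
With probability one, $\|\eps\|^2/n\to\sigma^2$ and $\max_R|S(R)|=o(N^{3/2})$, where $R$ ranges over the regions of all members of $\cC$.
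\end{lemma}

\begin{proof}
The first claim is the strong law. Let $\cD_j$ be the partition of $\Omega$ into $4^j$ dyadic squares, and let $h_j=N2^{-j}$ be their side in pixels. We consider only levels with $h_j\ge1$, so that each square has at most $4h_j^2$ grid points. The variable
\[
V_j=\sum_{Q\in\cD_j}S(Q)^2-\|\eps\|^2
\]
is the sum of the orthogonal terms $2\eps_i\eps_{i'}$ over the pairs $i<i'$ that share a square. There are at most $2nh_j^2$ such pairs. Hence $EV_j^2\le 8\sigma^4nh_j^2$, and Chebyshev's inequality gives
\[
\sum_jP\bigl(V_j>nh_j^{3/4}\bigr)\le\frac{8\sigma^4}{n}\sum_jh_j^{1/2}\le CN^{-3/2}.
\]
This is summable in $N$. By the Borel--Cantelli lemma, almost surely for all large $N$ and all these $j$,
\begin{equation}\label{energy}
\sum_{Q\in\cD_j}S(Q)^2\le Cnh_j^{3/4}.
\end{equation}

Fix an integer $H\ge1$, and for $N\ge H$ choose $J$ with $H\le h_J<2H$. Split a region $R$ into the maximal dyadic squares of level at most $J$ that it contains, and a remainder $E$. The parent of a maximal square meets both $R$ and its complement, and hence meets $\partial R$. By (C1) there are therefore at most $2K2^j=2KN/h_j$ maximal squares of level $j$. By \eqref{energy} and the Cauchy--Schwarz inequality,
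\[
|S(R\setminus E)|\le\sum_{j\le J}\Bigl(\frac{2KN}{h_j}\cdot Cnh_j^{3/4}\Bigr)^{1/2}
\le CN^{3/2}\sum_{j\le J}h_j^{-1/8}\le CN^{3/2}H^{-1/8},
\]
with $C$ independent of $H$.

The remainder lies in squares of level $J$ that meet $\partial R$, so it has at most $K2^J\cdot4h_J^2\le8KHN$ grid points. Separating the terms with $|\eps_i|\le t$ from the others, we get
\[
|S(E)|\le 8KHNt+\Bigl(8KHN\sum_{i\le n}\eps_i^2\,1\{|\eps_i|>t\}\Bigr)^{1/2}.
\]
Neither bound depends on $R$. By the strong law, almost surely for all positive integers $H$ and $t$,
\[
\limsup_{N\to\infty}N^{-3/2}\max_R|S(R)|\le CH^{-1/8}+\bigl(8KH\,E[\eps_1^2\,1\{|\eps_1|>t\}]\bigr)^{1/2}.
\]
Let $t\to\infty$ and then $H\to\infty$.
\end{proof}

From now on, fix a realization for which Lemma \ref{noise} holds. Let $\hat\bR=\hat\bR_n$ be any sequence in $\cC$ with $\MDL(\hat\bR)\le\MDL(\bR^0)$. This covers the estimates in both theorems. The symbols $\hat\mu_\kappa$, $\hat a_\kappa$ and $\hat\bff=(\hat f_i)$ refer to $\hat\bR$, and $\bff=(f_i)$.

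\begin{lemma}\label{fit}
We have $\|\hat\bff-\bff\|^2=o(N^{3/2})$ and $\RSS(\hat\bR)/n\to\sigma^2$.
\end{lemma}

\begin{proof}
The $\hat\mu_\kappa$ are bounded, since $|\hat\mu_\kappa|\le\max|f|+|S(\hat R_\kappa)|/(cn)$. By Lemma \ref{noise},
\[
\sum_i\eps_i(\hat f_i-f_i)=\sum_\kappa\hat\mu_\kappa S(\hat R_\kappa)-\sum_\nu\mu^0_\nu S(R^0_\nu)=o(N^{3/2}),
\]
and therefore
\[
\RSS(\hat\bR)=\|\eps\|^2+\|\hat\bff-\bff\|^2+o(N^{3/2}).
\]
On the other hand, the penalties are $O(N)$, so $\MDL(\hat\bR)\le\MDL(\bR^0)$ yields
\[
\RSS(\hat\bR)\le e^{C/N}\RSS(\bR^0)\le e^{C/N}\|\eps\|^2=\|\eps\|^2+O(N).
\]
The last two displays give both claims.
\end{proof}

Define the \emph{cores} of the true regions by
\[
T_\nu(\rho)=\{z\in\Omega: B_\rho(z)\subset R^0_\nu\}.
\]
Each is a compact subset of the interior of $R_\nu^0$. A point in none of the cores is within $\rho$ of $\partial\bR^0$, so by (C1) these points form a set of measure $O(\rho)$.

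\begin{lemma}\label{core}
Fix $\rho>0$.
\begin{itemize}
\item[(i)] Uniformly over the regions $\hat R_\kappa$ that meet $T_\nu(\rho)$, we have $\hat\mu_\kappa-\mu^0_\nu=o(N^{-1/2})$.
\item[(ii)] For all large $n$, no region $\hat R_\kappa$ meets two of the cores $T_1(\rho),\dots,T_{m^0}(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\gamma>0$ be a lower bound for the gaps between distinct true gray values. By \eqref{mass}, $\hat R_\kappa$ has at least $cn$ grid points at which $f=\mu^0_\nu$. So Lemma \ref{fit} gives $|\hat\mu_\kappa-\mu^0_\nu|\le\gamma/2$ for large $n$. Whenever $f_i\ne\mu^0_\nu$, it follows that $|f_i-\hat\mu_\kappa|\ge|f_i-\mu^0_\nu|/2\ge\gamma/2$. Hence
\begin{equation}\label{bias}
\sum_{x_i\in\hat R_\kappa}|f_i-\mu^0_\nu|\le\frac4\gamma\|\hat\bff-\bff\|^2=o(N^{3/2}).
\end{equation}
Now
\[
\hat a_\kappa(\hat\mu_\kappa-\mu^0_\nu)=S(\hat R_\kappa)+\sum_{x_i\in\hat R_\kappa}(f_i-\mu^0_\nu)=o(N^{3/2}),
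\]
and $\hat a_\kappa\ge cN^2$.

(ii) True regions of equal gray value have disjoint closures, so they are at least $2\delta$ apart for some $\delta>0$. Suppose that $n$ is large and $\hat R_\kappa$ meets $T_\nu(\rho)$ and $T_{\nu'}(\rho)$, with $\nu\neq\nu'$. Then $\mu^0_\nu=\mu^0_{\nu'}$ by (i). Being connected, $\hat R_\kappa$ contains a point $z$ at distance exactly $\delta$ from $R^0_\nu$. On $B_\delta(z)$ we have $|f-\mu^0_\nu|\ge\gamma$. By \eqref{mass} the sum in \eqref{bias} is then at least $c\gamma n$, a contradiction.
\end{proof}

To finish, take $\rho$ so small that all cores are nonempty and their union meets every ball of radius $r(1)$. For large $n$, each estimated region meets exactly one core, by (C2) and Lemma \ref{core}(ii). This defines a map
\begin{equation}\label{map}
\pi:\{1,\dots,\hat m\}\to\{1,\dots,m^0\},\qquad \hat R_\kappa\cap T_{\pi(\kappa)}(\rho)\neq\varnothing .
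\end{equation}
It is onto, because the estimated regions cover the cores. If $\hat m=m^0$, then $\pi$ is a bijection, and after relabeling $T_\nu(\rho)\subset\hat R_\nu$ for every $\nu$. The sets $\hat R_\nu\Delta R^0_\nu$ then avoid all cores, so $d(\hat\bR,\bR^0)\le C\rho$. As $\rho$ is arbitrarily small, Theorem \ref{th1} follows. \qed

\subsection{Proof of Theorem \ref{th2}}

Let $\hat\bR$ now minimize \eqref{mdl} over $\cC$. It remains only to show that the map \eqref{map} is one-to-one.

\begin{lemma}\label{merge}
Fix $\rho>0$. For all large $n$, the set $\partial\hat\bR$ meets none of the cores $T_\nu(3\rho)$.
\end{lemma}

\begin{proof}
Suppose that $z\in\partial\hat\bR\cap T_\nu(3\rho)$, and let $Q=\{w\in\Omega:\|w-z\|_\infty\le\rho\}$. Then $Q\subset T_\nu(\rho)$. All estimates below are uniform in $z$.

Two different estimated regions $A$ and $A'$ meet $B_{\rho/2}(z)$. By \eqref{mass}, each has at least $cn$ grid points in $Q$. In the rectangular array formed by the grid points of $Q$, the region $A$ thus meets at least $cN$ rows, and $A'$ meets at least $cN$ columns. If none of these rows lies entirely in $A$, then each of them contains a cut pair. If one of them does, then each of these columns meets both $A$ and $A'$, and so contains a cut pair. In either case $Q$ contains at least $cN$ cut pairs.

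Merge all the regions that meet $Q$. Their union is connected, so the result $\bR'$ belongs to $\cC$ by (C3). The cut pairs in $Q$ disappear and no new ones arise. The term $m\ln n$ falls by at least $\ln n$, and the area term rises by at most $\frac12\ln n$. The penalty therefore falls by at least $cN\ln3$.

On the merged region, the least squares fit is at least as good as the constant $\mu^0_\nu$. By Lemma \ref{core}(i),
\[
\RSS(\bR')-\RSS(\hat\bR)\le\sum_{\kappa:\,\hat R_\kappa\cap Q\ne\varnothing}\hat a_\kappa(\hat\mu_\kappa-\mu^0_\nu)^2=o(N).
\]
Since $\ln(1+x)\le x$ and $\RSS(\hat\bR)/n\to\sigma^2$, the last term of \eqref{mdl} rises by at most $o(N)$. Altogether,
\[
\MDL(\bR')-\MDL(\hat\bR)\le-cN\ln3+o(N).
\]
For large $n$ this contradicts the minimality of $\hat\bR$.
\end{proof}

Take $\rho$ as in \eqref{map}. The interior of $R^0_\nu$ is open and connected, so it contains a compact connected set $L\supset T_\nu(\rho)$. (Cover the core by finitely many small closed balls and join them by paths.) By compactness, $L\subset T_\nu(3\rho')$ for some $\rho'>0$. By Lemma \ref{merge}, for large $n$ the connected set $L$ avoids $\partial\hat\bR$, and so lies in a single estimated region. Thus $\pi$ is one-to-one, and $\hat m=m^0$. The bound $d(\hat\bR,\bR^0)\le C\rho$ follows as before. \qed

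\subsection{Proofs for less restricted families}

\begin{proof}[Proof of Proposition \ref{prop}]
Put $t=1+5\sigma^2$, $Q_1=[0,\frac13]^2$ and $Q_2=[0,\frac13]\times[\frac23,1]$. Since $n=N^2$, Chebyshev's inequality and the Borel--Cantelli lemma show that the following hold almost surely. Both $S(R^0_1)$ and $S(R^0_2)$ are $o(n)$, and for large $n$ each of $Q_1$ and $Q_2$ has at least $cn$ grid points with $y_i\in[t,t+1]$. Also $\|\eps\|^2/n\to\sigma^2$.

Suppose that, along some sequence, a minimizer $(\hat R_1,\hat R_2)$ misclassifies $o(n)$ pixels. By the Cauchy--Schwarz inequality these pixels contribute $o(n)$ to $\sum_i|y_i|$. Hence $\hat\mu_1\to0$, $\hat\mu_2\to1$ and $\RSS(\hat\bR)/n\to\sigma^2$.

Fix a ball of radius $r_0$ in $\hat R_1$. It misses $Q_1$ or $Q_2$, so some $x_i\in\hat R_1$ outside the ball has $y_i\in[t,t+1]$. Transfer this single point to $\hat R_2$. The ball condition still holds. At most four cut pairs are created, so the penalty rises by at most $4\ln3+o(1)$. The residual sum of squares falls by at least
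\[
(y_i-\hat\mu_1)^2-(y_i-\hat\mu_2)^2=2y_i-1+o(1)\ge1+10\sigma^2+o(1).
\]
For large $n$, the last term of \eqref{mdl} thus falls by more than $5>4\ln3$, which contradicts minimality. For BIC and AIC the penalty does not change at all.
\end{proof}

\begin{remark}\label{rem}
If the true gray values are distinct, Theorem \ref{th1} needs much less. One may drop (C3) and all connectedness assumptions, replace (C2) by the ball condition, and replace $Kk$ in (C1) by any bound that is $o(k^2)$.

Indeed, for fixed $k$, each square $Q$ of the $k\times k$ subdivision has $S(Q)=o(n)$ almost surely, by Chebyshev's inequality and the Borel--Cantelli lemma. By the Cauchy--Schwarz inequality, the squares meeting $\partial R$ contribute at most $\delta_kn$ to $|S(R)|$ for large $n$, where $\delta_k\to0$. So $\max_R|S(R)|=o(n)$. The penalty is also $o(n)$, and the proof of Lemma \ref{fit} gives $\|\hat\bff-\bff\|^2=o(n)$. Each true gray value is therefore within $o(1)$ of a fitted value. There are only $m^0$ fitted values, so the two lists pair off, and all but $o(n)$ pixels are correctly classified. As only $o(n)$ pixels meet $\partial\hat\bR\cup\partial\bR^0$, this gives $d(\hat\bR,\bR^0)\to0$.
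\end{remark}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Alexander, K. S. and Pyke, R. (1986). A uniform central limit theorem for set-indexed partial-sum processes with finite variance. \emph{Ann. Probab.} \textbf{14} 582--597.
\item Aue, A. and Lee, T. C. M. (2011). On image segmentation using information theoretic criteria. \emph{Ann. Statist.} \textbf{39} 2912--2935. arXiv:1203.2087.
\item Bass, R. F. and Pyke, R. (1984). A strong law of large numbers for partial-sum processes indexed by sets. \emph{Ann. Probab.} \textbf{12} 268--271.
\item Darling, D. A. and Erd\H{o}s, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. \emph{Duke Math. J.} \textbf{23} 143--155.
\item Demaret, L., Friedrich, F., Liebscher, V. and Winkler, G. (2013). Complexity $L^0$-penalized $M$-estimation: Consistency in more dimensions. arXiv:1301.5492.
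\item Fan, Z. and Guan, L. (2018). Approximate $\ell_0$-penalized estimation of piecewise-constant signals on graphs. \emph{Ann. Statist.} \textbf{46} 3217--3245.
\item Koepfler, G., L\'opez, C. and Morel, J.-M. (1994). A multiscale algorithm for image segmentation by variational method. \emph{SIAM J. Numer. Anal.} \textbf{31} 282--299.
\item Leclerc, Y. G. (1989). Constructing simple stable descriptions for image partitioning. \emph{Int. J. Comput. Vis.} \textbf{3} 73--102.
\item Lee, T. C. M. (2000). A minimum description length-based image segmentation procedure, and its comparison with a cross-validation-based segmentation procedure. \emph{J. Amer. Statist. Assoc.} \textbf{95} 259--270.
\item Leighton, T. and Shor, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} \textbf{9} 161--187.
\item Mumford, D. and Shah, J. (1989). Optimal approximations by piecewise smooth functions and associated variational problems. \emph{Comm. Pure Appl. Math.} \textbf{42} 577--685.
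\item Xu, C., G\"unther, H. M., Kashyap, V. L., Lee, T. C. M. and Zezas, A. (2021). Change point detection and image segmentation for time series of astrophysical images. arXiv:2101.11202.
\item Yao, Y.-C. (1988). Estimating the number of change-points via Schwarz' criterion. \emph{Statist. Probab. Lett.} \textbf{6} 181--189.
\item Yu, Y., Madrid Padilla, O. H. and Rinaldo, A. (2022). Optimal partition recovery in general graphs. In \emph{Proceedings of AISTATS 2022}. arXiv:2110.10989.
\item Zhu, S. C. and Yuille, A. (1996). Region competition: Unifying snakes, region growing, and Bayes/MDL for multiband image segmentation. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} \textbf{18} 884--900.
\end{list}

\end{document}
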